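\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\def\arXiv#1{\href{http://arxiv.org/abs/#1}{arXiv:#1}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title[Overdamped QNM by elementary methods]
{Overdamped QNM for Schwarzschild black holes by elementary methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hitrik and Zworski that a
Schwarzschild--de Sitter black hole has $cR^3+o(R^3)$ quasinormal modes (QNM)
of modulus at most $R$ in a small sector, and of their exponentially accurate
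description of these modes. The quantization rule comes from integrating
logarithmic derivatives of Jost solutions around a small rectangle. All other
energies are excluded by one integration by parts. We use neither microlocal
analysis nor turning point analysis. The proof also gives Stucker's
asymptotics in the Schwarzschild case, a remainder $\cO(R^2)$, and the
vanishing of all odd terms in the expansion of the modes.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

The quasinormal modes of a black hole are the complex frequencies at which
waves on it oscillate and decay. This note is about their number for the
Schwarzschild and Schwarzschild--de Sitter black holes of mass $m>0$ and
cosmological constant $0\leq\Lambda<1/9m^2$. We write ${\rm QNM}(m,\Lambda)$
for the set of modes, counted with multiplicity (see \S\ref{s:jost}).

For $\Lambda>0$, J\'ez\'equel \cite{jez} showed that a disc of radius $R$
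contains $\cO(R^3)$ modes. Hitrik and Zworski \cite[Theorem 1]{HZ} proved that
this order is attained: they obtained asymptotics in a sector for $\Lambda>0$,
and a lower bound for $\Lambda=0$. The asymptotics for $\Lambda=0$ are due to
Stucker \cite{St}. We prove these results together, with a better remainder.

\begin{theo}\label{t:1}
Let $0\leq\Lambda<1/9m^2$ and
$A_t(R):=\{\lambda: 1\leq|\lambda|\leq R,\ -t<\arg\lambda\leq\pi\}$.
For every sufficiently small $t>0$ there is $c(t,m,\Lambda)>0$ such that
\[
|{\rm QNM}(m,\Lambda)\cap A_t(R)|=c(t,m,\Lambda)R^3+\cO(R^2),
\qquad R\to\infty .
\]
\end{theo}

As in \cite{HZ}, the count follows from a description of the individual
modes, which extends the lattice found in strips by S\'a Barreto and Zworski
\cite{saz}. The next theorem contains \cite[Theorem 2]{HZ}. It drops the
restriction $|\lambda|>c_0\ell$ made there, and it confirms the expectation,
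expressed there, that all the odd terms vanish.

\begin{theo}\label{t:2}
Let $0\leq\Lambda<1/9m^2$. There are $t_0,w_0,\ell_0,A>0$ such that, for
$\ell\geq\ell_0$ and $h:=(\ell+\frac12)^{-1}$, the quasinormal modes
$\lambda\neq0$ of angular momentum $\ell$ in the sector $\arg\lambda>-t_0$ are
exactly those of the numbers
\begin{equation}\label{eq:modes}
\lambda_{\ell,n}=h^{-1}G\big(2\pi(n+\tfrac12)h;h\big),\qquad
n=0,1,2,\dots,\quad 2\pi(n+\tfrac12)h<w_0,
\end{equation}
which lie in that sector. Each has multiplicity $2\ell+1$. The function $G$ is
an analytic symbol: $G(\,\cdot\,;h)$ and its coefficients $G_j$ are
holomorphic in the disc $D(0,w_0)$, where
\begin{equation}\label{eq:gevrey}
|G_j|\leq A^{j+1}j!,\qquad
\Big|G(w;h)-\sum_{j<N}G_j(w)h^j\Big|\leq A^{N+1}N!\,h^N,
\quad N\geq1 .
\end{equation}
The leading term $G_0$ is the inverse of the complex action \eqref{eq:S0},
and $G_{2j+1}\equiv0$ for all $j$.
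\end{theo}

Taking $N=[(eAh)^{-1}]$ in \eqref{eq:gevrey} determines $\lambda_{\ell,n}$ up
to $\cO(e^{-c\ell})$. With $E_0:=(1-9\Lambda m^2)/27m^2$ we have
\begin{equation}\label{eq:G0}
G_0(w)=E_0^{1/2}\Big(1-\frac{iw}{2\pi}+\cO(w^2)\Big).
\end{equation}
For small $t>0$ there is thus a unique small $w_t>0$ with $\arg G_0(w_t)=-t$,
and the constant in Theorem \ref{t:1} is
\begin{equation}\label{eq:const}
c(t,m,\Lambda)=\frac1{3\pi}\int_0^{w_t}\frac{dw}{|G_0(w)|^{3}}
=\tfrac23E_0^{-3/2}\,t+\cO(t^2).
\end{equation}

\noindent
{\bf Remark.} The formula \cite[(1.5)]{HZ} has $|G_0(0)|$ in place of
$|G_0(w)|$, and so agrees with \eqref{eq:const} to leading order in $t$. For
$\Lambda=0$ the leading term is $54\sqrt3\,m^3t$, as in \cite{St}.

\medskip

The proof in \cite{HZ} puts the complex scaled operator in a normal form by
means of the FBI transform, Vey's Morse lemma, analytic Fourier integral
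operators and averaging, and then solves a Grushin problem. R\'eguer \cite{Re}
treats Toeplitz operators by a related method. Energies away from the top of
the potential are handled in \cite{HZ} by quoting non-trapping estimates and
results of \cite{saz}. For $\Lambda=0$, the low energies are handled in
\cite{St} with a new pseudodifferential calculus. These methods give more than
is needed for the theorems above, notably a quantization rule for general
analytic pseudodifferential operators \cite[Theorem 3]{HZ} and resolvent
bounds \cite{St}. We do not reprove those results. Our argument is specific to
second order ordinary differential equations, and it uses only their basic
theory and elementary complex analysis.

Several of its ingredients are old. Quantizing a contour integral of the
logarithmic derivative goes back to Wentzel and Dunham \cite{Du}. Approximating
cross-ratios of solutions by exponentials of periods is a standard part of the
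complex WKB method; see Degano and Masoero \cite{DM}. Barrier tops have been
studied by exact WKB methods by Ramond \cite{Ra} and by Fujii\'e and Ramond
\cite{FR}. Cauchy estimates on shrinking domains are the usual tool for
analytic symbols \cite{Sj}, and the parity argument in \S\ref{s:inv} is the
usual one for WKB series \cite{KT}. The identity \eqref{eq:green} is Hille's
Green transform \cite{Hi}. Scaling contours that depend on $\lambda$ and $\ell$
were used by Zworski (see the account in \cite[\S1]{St}), and our contour is
modelled on Morawetz multipliers centred at the photon sphere, as in \cite{BS}.
What we add is the explicit contour \eqref{eq:contour}, and the use of the two
diagonals of a rectangle in place of an analysis of the coalescing turning
points.

\medskip
\noindent
{\bf Outline of the proof.}
A quasinormal mode is a frequency $\lambda$ at which the two Jost solutions
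$u_\pm$ are proportional. In \S\ref{s:rw} we integrate by parts along a complex
contour to show that $(h\lambda)^2$ must then be close to $E_0$, the maximum of
the potential.

For such $\lambda$ we surround both turning points by a small fixed rectangle.
The solutions $u_\pm$ arrive from infinity at the two ends of one diagonal, and
each grows along the two sides which meet at its end. The Riccati equation is
stable in the direction of growth. Hence in \S\ref{s:action} we find $u_+'/u_+$
on two sides, and $u_-'/u_-$ on the other two, up to exponentially small
errors. Their integral around the rectangle defines an action $S$, which is an
analytic symbol, and $G$ is its inverse.

If $u_\pm$ are proportional, the argument principle gives
$S=2\pi(n+\frac12)h$ with $n\geq0$. Conversely, if $S$ has such a value, then a
non-trivial linear combination of $u_\pm$ vanishes at both ends of the
\emph{other} diagonal. Integration by parts along that diagonal shows that the
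combination is zero. This is done in \S\ref{s:quant}, where we also count the
modes.

\section{Regge--Wheeler potentials}\label{s:rw}

\subsection{Holomorphic extension}

Put $\alpha^2:=1-2m/r-\Lambda r^2/3$ and define $r(x)$, $x\in\mathbb R$, by
$r'=\alpha^2$, $r(0)=3m$. Then $0<\alpha^2<1$ and $r>2m$. With
$h=(\ell+\frac12)^{-1}$, the Regge--Wheeler potential is
\[
V_\ell=W\big(\ell(\ell+1)+r\partial_r\alpha^2\big)=h^{-2}W+W_1,\qquad
W:=\frac{\alpha^2}{r^2},\quad W_1:=W\big(r\partial_r\alpha^2-\tfrac14\big).
\]
The equation $-u''+V_\ell u=\lambda^2u$ becomes
\begin{equation}\label{eq:ode}
h^2u''=Qu,\qquad Q:=W+h^2W_1-z^2,\qquad z:=h\lambda .
\end{equation}
Direct computation gives
\begin{equation}\label{eq:W}
W'=-\frac{2(r-3m)}{r^2}\,W,\qquad
E_0-W=\frac1{27m^2}\Big(1-\frac{3m}r\Big)^2\Big(1+\frac{6m}r\Big).
\end{equation}
In particular $W(x)=E_0-E_0^2x^2+\cO(x^3)$, and for real $s$,
\begin{equation}\label{eq:W2}
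sW'(s)\leq0,\qquad
E_0-W(s)\asymp\Big(1-\frac{3m}{r(s)}\Big)^2\asymp\frac{s^2}{1+s^2}.
\end{equation}

\begin{lemm}\label{l:W}
For some $\theta_0>0$, the functions $W$ and $W_1$ extend holomorphically to
$\Omega:=\{x:|\Im x|<\theta_0(1+|\Re x|)\}$. For $x\in\Omega$, $s=\Re x$ and
$j=0,1,2$,
\begin{equation}\label{eq:symb}
|W^{(j)}(x)|\leq CW(s)r(s)^{-j}\leq C'(1+|s|)^{-2-j},\qquad
|W_1(x)|\leq CW(s).
\end{equation}
If $b$ lies between $0$ and $s$, then
\begin{equation}\label{eq:tail}
(s-b)^2W(s)\leq Cr(s)^2W(b).
\end{equation}
\end{lemm}

\begin{proof}
Suppose that $r$ tends to a horizon $r_*$, that is, to a simple zero of
$\alpha^2$, as $x\to\pm\infty$. Integrating $dx=\alpha^{-2}dr$ gives
$e^{\mp\kappa x}=(r-r_*)g(r)$, where $\kappa>0$ and $g$ is holomorphic and
non-zero near $r_*$. So for $\pm\Re x\gg1$, $r-r_*$ is a holomorphic function
of $e^{\mp\kappa x}$ with a simple zero. There $|r|\asymp1$ and
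$|W(x)|\asymp e^{-\kappa|s|}$.

The only other case is $\Lambda=0$, $x\to+\infty$. Then $r$ is a fixed point of
$r\mapsto x+{\rm const}-2m\log(r-2m)$. For $|\arg x|<\pi/4$ and $|x|\gg1$ this
map is a contraction of the disc $|r-x|\leq|x|/10$. So $r$ is holomorphic
there, with $|r|\asymp s$ and $|W(x)|\asymp s^{-2}$.

As $r$ is real analytic on $\mathbb R$, this gives the extension and
\eqref{eq:symb} for $j=0$. For $j=1,2$, halve $\theta_0$ and use Cauchy's
estimates on discs of radius $cr(s)$, on which $W(\Re x)\asymp W(s)$. Finally,
\eqref{eq:tail} follows from $W(s)\leq Ce^{-\kappa|s-b|}W(b)$ on a half-line
ending at a horizon, and from $W(s)\leq W(b)$, $s\leq Cr(s)$ in the other case.
\end{proof}

\subsection{Jost solutions and quasinormal modes}\label{s:jost}

Let $\omega_0:=1+i\theta_0/2$ and $H:=\{\lambda:\Im(\omega_0\lambda)>0\}$. For
$\lambda\in H$ and $x\in\Omega$ with $\Re x\geq0$, consider
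\[
g(x)=1+\int_{x+\omega_0\mathbb R_+}
\frac{e^{2i\lambda(y-x)}-1}{2i\lambda}\,V_\ell(y)g(y)\,dy .
\]
By \eqref{eq:symb}, the $k$-th term of the iteration is at most
$\big(C_\ell|\lambda|^{-1}\int_{\Re x}^\infty W\big)^k/k!$. Hence there is a
solution, holomorphic in $(x,\lambda)$, with $g\to1$ and $g'\to0$ as
$\Re x\to\infty$. The function $u_+:=e^{i\lambda x}g$ solves \eqref{eq:ode},
and so extends to the simply connected set $\Omega$. Treating the other end in
the same way, we obtain solutions with
\begin{equation}\label{eq:jost}
u_\pm=e^{\pm i\lambda x}(1+o(1)),\quad
u_\pm'=\pm i\lambda e^{\pm i\lambda x}(1+o(1)),\qquad
x\in\Omega,\ \ \Re x\to\pm\infty .
\end{equation}
They continue analytically the usual Jost solutions on $\mathbb R$, which are
defined for $\Im\lambda\geq0$, $\lambda\neq0$, by taking $\omega_0=1$.

The quasinormal modes of angular momentum $\ell$ are the poles of the Green
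function $-u_+(\max(x,y))u_-(\min(x,y))/\cW_\ell(\lambda)$, that is, the zeros
of the Wronskian
\[
\cW_\ell(\lambda):=u_-u_+'-u_+u_-' .
\]
This is the same as the definition by complex scaling used in \cite{saz,HZ}:
if $\Im((1+i\theta)\lambda)>0$, the solutions which are square integrable at
the ends of $(1+i\theta)\mathbb R$ are the multiples of $u_\pm$. Every zero
gives a mode of finite multiplicity. A simple zero gives a simple pole of rank
one, and so a mode of multiplicity $2\ell+1$, the number of spherical harmonics
of degree $\ell$.

There are no modes with $\Im\lambda>0$, since
\[
-\partial_x^2+V_\ell=(\partial_x-r'/r)^*(\partial_x-r'/r)+\ell(\ell+1)W\geq0 .
\]
There are none with $\lambda\in\mathbb R\setminus\{0\}$ either. Indeed,
$\Im(u_\pm'\bar u_\pm)$ is then constant on $\mathbb R$ and equal to
$\pm\lambda$, so $u_\pm$ are not proportional.

\subsection{Resonance free regions}\label{s:free}

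Let $u$ solve \eqref{eq:ode}, and let $\gamma(s)$ be a piecewise smooth path in
$\Omega$ at whose ends $u'\bar u$ vanishes. Integrating the derivative of
$h^2u'(\gamma)\overline{u(\gamma)}$ gives
\begin{equation}\label{eq:green}
\int\Big(h^2\,\overline{\gamma'}\,|u'(\gamma)|^2
+\gamma'\,Q(\gamma)\,|u(\gamma)|^2\Big)\,ds=0 .
\end{equation}
With a suitable path, this identity excludes low, intermediate and high
energies at once.

\begin{prop}\label{p:free}
For every $\delta>0$ there is $\varepsilon>0$ such that every quasinormal mode
$\lambda\neq0$ of angular momentum $\ell$ with
$-\varepsilon^2\leq\arg\lambda\leq0$ and $\ell+|\lambda|\geq1/\varepsilon$
satisfies $|h^2\lambda^2-E_0|<\delta$.
\end{prop}

\begin{proof}
Put $\mu:=|z|^2$. Since $|z^2-\mu|\leq2\varepsilon^2\mu$, it is enough to reach
a contradiction from $|\mu-E_0|\geq\delta/2$ when $\varepsilon$ is small. Below,
$W$, $W'$ and $r$ are evaluated at $s\in\mathbb R$, and the constants are
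independent of $s,\varepsilon,\ell,\lambda$. We use the path
\begin{equation}\label{eq:contour}
\gamma(s):=s+i\varepsilon f(s),\qquad
f(s):=r(s)-3m+3\int_0^s\mathbf 1_{\{W<\mu\}}(\sigma)\,d\sigma .
\end{equation}
We have $0<f'<4$, and $f'>3$ for large $|s|$. So $\gamma$ lies in $\Omega$, and
by \eqref{eq:jost} the solution $u=u_+$, which is a multiple of $u_-$, decays
exponentially at both ends together with $u'$. Thus \eqref{eq:green} holds.

We first expand $Q(\gamma)$. The integral in \eqref{eq:contour} has modulus
$|s-b|$, where $b$ is the point nearest to $s$ in the interval
$\{0\}\cup\{W\geq\mu\}$. Either $b=s$ or $W(b)\leq\mu$. Hence \eqref{eq:tail}
and $|r-3m|\leq r$ give
\[
f^2r^{-2}W\leq C(W+\mu),\qquad\text{and so}\qquad
|fW'|\leq C|f|r^{-1}W\leq C(W+\mu).
\]
Since $W(1+\mu)\leq C(W+\mu)$, we also have
\[
h^2|W_1(\gamma)|\leq\frac{Ch^2(W+\mu)}{1+\mu}
=\frac{C(W+\mu)}{(\ell+\frac12)^2+|\lambda|^2}\leq C\varepsilon^2(W+\mu).
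\]
Taylor's formula and \eqref{eq:symb} now show that
\[
Q(\gamma)=W-\mu+i\varepsilon fW'+\cO(\varepsilon^2)(W+\mu).
\]

Multiply \eqref{eq:green} by $1-2i\varepsilon$ and take the imaginary part. The
two coefficients are
\begin{align}
\Im\big((1-2i\varepsilon)\overline{\gamma'}\big)&=-\varepsilon(2+f')<0,\notag\\
\Im\big((1-2i\varepsilon)\gamma'Q(\gamma)\big)
&=\varepsilon\big((f'-2)(W-\mu)+fW'\big)+\cO(\varepsilon^2)(W+\mu).
\label{eq:im}
\end{align}
By construction $f'<1$ where $W\geq\mu$, and $f'>3$ where $W<\mu$. Therefore
$(f'-2)(W-\mu)\leq-|W-\mu|$. By \eqref{eq:W} and \eqref{eq:W2},
\[
fW'\leq(r-3m)W'=-2(1-3m/r)^2W\leq-c(E_0-W)W .
\]
Put $X:=|W-\mu|+(E_0-W)W$. Then
$\frac12\delta W\leq|\mu-E_0|W\leq(1+E_0)X$ and $\mu\leq W+X$, so that
$W+\mu\leq C_\delta X$. It follows that \eqref{eq:im} is at most
$(-c_\delta\varepsilon+C\varepsilon^2)(W+\mu)$, which is negative for small
$\varepsilon$. This forces $u=0$, a contradiction.
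\end{proof}

\section{The action as an analytic symbol}\label{s:action}

We now take $z$ close to $z_0:=E_0^{1/2}$.

\subsection{A rectangle and four paths}

For $0<a\ll\theta\ll1$ put
\[
\omega:=1+i\theta,\qquad \beta:=a\bar\omega,\qquad
\Pi:=\{x:|\Re x|\leq a,\ |\Im x|\leq\theta a\}.
\]
The corners of $\Pi$ are $\pm a\omega$ and $\pm\beta$, and we orient
$\partial\Pi$ counterclockwise. We consider four paths, parametrized by arc
length. Each comes in from infinity along one of the rays
$\pm\omega[a,\infty)$, reaches the corner $\pm a\omega$, and then follows one
side of $\Pi$ to $\beta$ or to $-\beta$.

\begin{lemm}\label{l:paths}
We can fix $\theta$, $a$, $c>0$ and a disc $D\subset H$ centred at $z_0$ with
the following properties. For $z\in D$ there is a holomorphic branch $p(x,z)$
of $(W(x)-z^2)^{1/2}$ along the two rays and in a fixed neighbourhood of
$\partial\Pi$, with $|p|\asymp1$. On each of the four paths $\gamma$,
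\begin{equation}\label{eq:prog}
\Re\big(p(\gamma,z)\gamma'\big)\geq c,
\end{equation}
and $p(s\omega,z)\to\pm iz$ as $s\to\pm\infty$. The function $p(x,z_0)$ extends
holomorphically to $\Pi$, where its only zero is $0$, and
$p(x,z_0)=iE_0x+\cO(x^2)$. Finally,
\begin{equation}\label{eq:diag}
\Im W(s\bar\omega)\geq0\quad\text{for }-a\leq s\leq a .
\end{equation}
\end{lemm}

\begin{proof}
Let first $z=z_0$, and near $0$ take the root $p=iE_0x+\cO(x^2)$. For real
$s\neq0$ put $d:=E_0-W(s)$ and $k:=-sW'(s)/d$. By \eqref{eq:W2} and
\eqref{eq:symb}, $k$ is non-negative and bounded, and uniformly in $s$,
\[
E_0-W(s\omega)=d\big(1+i\theta k+\cO(\theta^2)\big).
\]
So $p$ continues along $\omega\mathbb R$ as
$p(s\omega)=i\sgn(s)\sqrt d\,\big(1+\frac12i\theta k+\cO(\theta^2)\big)$. On the
rays $\gamma'=-\sgn(s)\,\omega/|\omega|$, and thus
\[
|\omega|\Re(p\gamma')=\sqrt d\,\big(\theta+\tfrac12\theta k+\cO(\theta^2)\big)
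\geq\tfrac12\theta\sqrt d
\]
once $\theta$ is fixed small enough. This is bounded below for $|s|\geq a$.

On $\partial\Pi$ we have
$\Re(p\gamma')=-E_0(\Re\gamma\,\Im\gamma)'+\cO(a^2)$. Along each side,
$\Re\gamma\,\Im\gamma$ decreases from $\theta a^2$ to $-\theta a^2$ at the
constant rate $a$ or $\theta a$. This gives \eqref{eq:prog} for $a\ll\theta$.
For such $a$, \eqref{eq:diag} follows from
$\Im W(s\bar\omega)=2\theta E_0^2s^2+\cO(|s|^3)$.

For $z$ near $z_0$ put
$p(x,z):=p(x,z_0)\big(1-(z^2-E_0)/p(x,z_0)^2\big)^{1/2}$. This is uniformly
close to $p(x,z_0)$, so \eqref{eq:prog} persists.
\end{proof}

The complex action in Theorem \ref{t:2} is the period of $\xi\,dx$ on the curve
$\xi^2+W(x)=z^2$:
\begin{equation}\label{eq:S0}
S_0(z):=\oint_{\partial\Pi}\xi\,dx,\qquad \xi:=-ip(x,z).
\end{equation}
By Cauchy's theorem and the residue theorem,
\begin{equation}\label{eq:S0'}
S_0(z_0)=0,\qquad
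S_0'(z_0)=iz_0\oint_{\partial\Pi}\frac{dx}{p(x,z_0)}=\frac{2\pi i}{z_0}.
\end{equation}

\subsection{The Riccati equation}

If $u$ solves \eqref{eq:ode}, then $P=hu'/u$ solves
\begin{equation}\label{eq:ric}
hP'+P^2=Q .
\end{equation}
This equation has a unique formal solution
$\mathbf P=p+hp_1+h^2p_2+\cdots$, since $2pp_k$ is determined by the earlier
terms. We construct approximate solutions which are holomorphic in $h$. All the
estimates on analytic symbols will then follow from Cauchy's inequalities.

\begin{lemm}\label{l:iter}
There are $\rho,\eta>0$ such that for every $N\geq1$ there is a function
$P_N(x,z,h)$, holomorphic for $\dist(x,\partial\Pi)<\rho$, $z\in D$ and complex
$|h|<\eta/N$, which satisfies
\begin{equation}\label{eq:PN}
|P_N-p|\leq C|h|,\qquad |hP_N'+P_N^2-Q|\leq C|h|(N|h|/\eta)^N,
\end{equation}
with $C$ independent of $N$. In particular, the Taylor series of $P_N$ in $h$
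agrees with $\mathbf P$ up to and including $h^N$.
\end{lemm}

\begin{proof}
Choose $\rho$ so that $p$ is holomorphic with $|p|\asymp1$ for
$\dist(x,\partial\Pi)<3\rho$. For $0\leq k\leq N$ let
$U_k:=\{x:\dist(x,\partial\Pi)<(2-k/N)\rho\}$. Starting from $P_0:=p$, we define
inductively on $U_k$
\[
P_{k+1}:=(Q-hP_k')^{1/2},\qquad d_k:=\sup_{U_k}|P_{k+1}-P_k|,
\]
taking the root close to $P_k$. Clearly $d_0\leq C_0|h|$. Suppose that $k\geq1$
and that $d_j\leq2^{-j}d_0$ for $j<k$. Then $|P_k-p|\leq2C_0|h|$, so
$|P_k|\asymp1$ if $\eta$ is small. By Cauchy's estimate, on $U_k$,
\[
|(Q-hP_k')-P_k^2|=|h(P_k-P_{k-1})'|\leq\rho^{-1}N|h|\,d_{k-1}.
\]
So for small $\eta$ the root $P_{k+1}$ is well defined and holomorphic, and
$d_k\leq C_1N|h|d_{k-1}$ with $C_1$ independent of $k,N,\eta$. Taking
$\eta\leq1/2C_1$ gives $d_k\leq\frac12(N|h|/\eta)d_{k-1}$ and closes the
induction. Since $hP_N'+P_N^2-Q=P_N^2-P_{N+1}^2$, we obtain \eqref{eq:PN}.
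\end{proof}

The next lemma is the stability of \eqref{eq:ric} in the direction of growth.

\begin{lemm}\label{l:stab}
Let $h>0$, let $\gamma(\sigma)$, $0\leq\sigma\leq T$, be a polygonal path in
$\Omega$ parametrized by arc length, and let $P$ be holomorphic along $\gamma$,
with
\[
\Re(P\gamma')\geq c,\qquad |hP'+P^2-Q|\leq\tau .
\]
Let $u$ solve \eqref{eq:ode} and put $q(\sigma):=(hu'/u-P)(\gamma(\sigma))$. If
$|q(0)|+\tau/c<c$, then $u$ has no zeros on $\gamma$ and
\[
|q(\sigma)|\leq|q(0)|e^{-c\sigma/h}+\tau/c .
\]
\end{lemm}

\begin{proof}
We have $h\,dq/d\sigma+\gamma'(2P+q)q=-\gamma'(hP'+P^2-Q)$. As long as
$|q|\leq c$, the coefficient $\gamma'(2P+q)$ has real part at least $c$, and
variation of constants gives the stated bound. That bound is less than $c$, so
it holds on all of $[0,T]$. A zero of $u$ would be a pole of $q$.
\end{proof}

Let $h>0$ be small, $z\in D$ and $\lambda=z/h$. We apply Lemma \ref{l:stab}
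twice to $u_\pm$, on the two paths through $\pm a\omega$.

First take $P=p$. Then $hP'+P^2-Q=hW'/2p-h^2W_1=\cO(h)$, and $q\to0$ at infinity
by \eqref{eq:jost}. Starting far enough out, we find that $u_\pm$ has no zeros
and that $hu_\pm'/u_\pm=p+\cO(h)$ on the rest of the path.

Then take $P=P_N$ with $1\leq N<\eta/h$, and start on the ray at distance
$\rho/2$ from the corner, where $q=\cO(h)$. The hypotheses hold, with $c/2$ in
place of $c$, by \eqref{eq:prog} and \eqref{eq:PN}. With a new $c>0$, and
uniformly in $z$ and $N$, we conclude that
\begin{equation}\label{eq:logder}
hu_\pm'/u_\pm=P_N+\cO\big((Nh/\eta)^N+e^{-c/h}\big)
\quad\text{on the two sides meeting at }\pm a\omega .
\end{equation}

\subsection{The action and its inverse}\label{s:inv}

Let $\phi:=hu_\pm'/u_\pm$ on the two sides of $\Pi$ meeting at $\pm a\omega$,
and define
\begin{equation}\label{eq:S}
S(z;h):=\pi h-i\oint_{\partial\Pi}\phi\,dx,\qquad
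S_N(z,h):=\pi h-i\oint_{\partial\Pi}P_N\,dx .
\end{equation}
Both are holomorphic in $z\in D$, and $S_N$ is also holomorphic in
$|h|<\eta/N$. By \eqref{eq:PN} and \eqref{eq:logder},
\begin{equation}\label{eq:SSN}
S_N=S_0+\cO(|h|),\qquad S=S_0+\cO(h),\qquad
S-S_N=\cO\big((Nh/\eta)^N+e^{-c/h}\big).
\end{equation}

Up to and including $h^N$, the Taylor series of $S_N$ is
$\mathbf S:=\pi h-i\oint\mathbf P\,dx$. \emph{This series is even in $h$.} To
see this, split $\mathbf P$ into its even and odd parts in $h$. Since $Q$ is
even, the odd part of \eqref{eq:ric} reads
$h\mathbf P_{\rm e}'+2\mathbf P_{\rm e}\mathbf P_{\rm o}=0$. Now
$\mathbf P_{\rm e}=p(1+\cO(h^2))$, the logarithm of the second factor has
single valued coefficients, and $p$ winds once around $0$ on $\partial\Pi$.
Hence
\[
\oint\mathbf P_{\rm o}\,dx=-\frac h2\oint\frac{p'}p\,dx=-\pi ih ,
\]
and this contribution cancels the term $\pi h$ in $\mathbf S$.

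Fix a disc $D'\Subset D$ centred at $z_0$ so small that every holomorphic $F$
which is uniformly close enough to $S_0$ on $D$ satisfies
$|F'-S_0'(z_0)|\leq\frac12|S_0'(z_0)|$ on $D'$. Such an $F$ is injective on
$D'$. By Rouch\'e's theorem its image contains a fixed disc $D(0,w_0)$. On that
disc $F^{-1}$ is holomorphic, depends holomorphically on parameters when $F$
does, and is Lipschitz in $F$ for the sup norms. After decreasing $\eta$, which
preserves \eqref{eq:SSN}, we can therefore define on $D(0,w_0)$
\[
G_0:=S_0^{-1},\qquad G(\,\cdot\,;h):=S(\,\cdot\,;h)^{-1},\qquad
G^N(\,\cdot\,,h):=S_N(\,\cdot\,,h)^{-1}.
\]
The expansion \eqref{eq:G0} follows from \eqref{eq:S0'}. We take $w_0$ so small
that
\begin{equation}\label{eq:mono}
\Im\big(G_0(w)^2\big)\leq-cw,\qquad \frac d{dw}\arg G_0(w)\leq-c,
\qquad 0\leq w<w_0 .
\end{equation}

\begin{prop}\label{p:symbol}
The function $G$ satisfies \eqref{eq:gevrey}, and $G_{2j+1}\equiv0$.
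\end{prop}

\begin{proof}
For $M\geq N$, both $S_M(z,h)-S_N(z,h)$ and $S_N(z,h)-S_N(z,-h)$ are
$\cO(h^{N+1})$ as $h\to0$. By the Lipschitz property, the same holds for the
inverses. So the coefficient $G_j(w)$ of $h^j$ in $G^N$ is the same for all
$N\geq j$, and it vanishes for odd $j$.

The functions $G^N$ take values in $D'$, and so are uniformly bounded on
$|h|<\eta/N$. Cauchy's estimate with $N=j$ gives $|G_j|\leq C(j/\eta)^j$. The
difference $G^N-\sum_{j<N}G_jh^j$ is then $\cO(N)$ on that disc, and it
vanishes to order $N$ at $h=0$. The Schwarz lemma, \eqref{eq:SSN} and the
Lipschitz property give, for $0<h<\eta/N$,
\[
\Big|G-\sum_{j<N}G_jh^j\Big|\leq CN(Nh/\eta)^N+Ce^{-c/h}.
\]
For $h\geq\eta/N$ the same bound follows by estimating each term separately.
Since $N^N\leq e^NN!$ and $e^{-c/h}\leq N!(h/c)^N$, this proves
\eqref{eq:gevrey}.
\end{proof}

\section{Quantization and counting}\label{s:quant}

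The quantization rule in terms of $S$ is exact.

\begin{prop}\label{p:quant}
Let $h=(\ell+\frac12)^{-1}$ be small and $z=G(w;h)$, $|w|<w_0$. Then
$\cW_\ell(z/h)=0$ if and only if $w=2\pi(n+\frac12)h$ for an integer $n\geq0$.
These zeros are simple.
\end{prop}

\begin{proof}
We have $w=S(z;h)$. If $\cW_\ell=0$, then $\phi=hu_+'/u_+$ on all of
$\partial\Pi$. By the argument principle, $S=\pi h+2\pi hn$, where $n\geq0$ is
the number of zeros of $u_+$ in $\Pi$.

For the converse consider the solution
\[
v:=u_-(\beta)u_+-u_+(\beta)u_-,\qquad v(\beta)=0,\quad v'(\beta)=\cW_\ell .
\]
The boundary of $\Pi$ runs from $\beta$ through $a\omega$ to $-\beta$, and back
through $-a\omega$. Exponentiating \eqref{eq:S} therefore gives
\[
-e^{iS/h}=\frac{u_+(-\beta)}{u_+(\beta)}\cdot\frac{u_-(\beta)}{u_-(-\beta)},
\]
that is,
\begin{equation}\label{eq:key}
v(-\beta)=-u_+(\beta)\,u_-(-\beta)\,\big(1+e^{iS/h}\big).
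\end{equation}
Suppose that $w=2\pi(n+\frac12)h$ with $n\geq0$. Then $v$ vanishes at both
$\beta$ and $-\beta$, so \eqref{eq:green} holds on the diagonal
$\gamma(s)=s\bar\omega$, $|s|\leq a$:
\[
\int_{-a}^a\Big(h^2\frac{\omega}{\bar\omega}\,|v'(\gamma)|^2
+Q(\gamma)|v(\gamma)|^2\Big)\,ds=0 .
\]
Here $\Im(\omega/\bar\omega)>0$. Since $G_1\equiv0$, we have
$z=G_0(w)+\cO(h^2)$. Hence \eqref{eq:diag}, \eqref{eq:mono} and $w\geq\pi h$
give
\[
\Im Q(\gamma)\geq-\Im(z^2)-Ch^2\geq c\pi h-C'h^2>0 .
\]
It follows that $v\equiv0$, and so $\cW_\ell=v'(\beta)=0$.

Finally, $v=\cW_\ell\,v_0$, where $v_0$ is the solution with $v_0(\beta)=0$,
$v_0'(\beta)=1$, which is holomorphic in $z$. So $\cW_\ell$ divides the right
hand side of \eqref{eq:key}. The latter has only simple zeros in $D'$, because
$u_\pm(\pm\beta)\neq0$ and $\partial_zS\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{t:2}}]
By \eqref{eq:S0'} and \eqref{eq:SSN} there is $\delta>0$ such that, for all
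small $h$, the conditions $\Re z>0$ and $|z^2-E_0|<\delta$ imply $z\in D'$ and
$|S(z;h)|<w_0$. Take $\varepsilon$ from Proposition \ref{p:free}, put
$t_0:=\varepsilon^2$, and let $\ell_0\geq1/\varepsilon$ be large. For
$\ell\geq\ell_0$, any mode $\lambda\neq0$ with $\arg\lambda>-t_0$ lies in the
lower half-plane by \S\ref{s:jost}. By Proposition \ref{p:free} it is then of
the form $h^{-1}G(w;h)$ with $|w|<w_0$. The theorem now follows from
Propositions \ref{p:quant} and \ref{p:symbol}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{t:1}}]
Let $t<t_0$ be so small that $w_t<w_0/2$. For each $\ell<\ell_0$, Proposition
\ref{p:free} confines the modes in $\bigcup_RA_t(R)$ to a compact subset of
$H$. As $\cW_\ell$ is holomorphic in $H$ and not identically zero, these
angular momenta contribute $\cO(1)$.

For $\ell\geq\ell_0$ put $L:=\ell+\frac12$, $\nu:=n+\frac12$ and
$w:=2\pi\nu/L$. By Theorem \ref{t:2}, the mode
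\[
\lambda_{\ell,n}=LG_0(w)+\cO(1/L)
\]
has multiplicity $2L$. Consider the bounded plane region, with piecewise smooth
boundary,
\[
Y:=\{(L,\nu):L>0,\ 0<w<w_t,\ L|G_0(w)|\leq1\}.
\]
By \eqref{eq:mono}, the conditions $\arg\lambda_{\ell,n}>-t$ and $w<w_t$ are
equivalent unless $w=w_t+\cO(L^{-2})$. The conditions
$|\lambda_{\ell,n}|\leq R$ and $L|G_0(w)|\leq R$ are equivalent unless
$L|G_0(w)|=R+\cO(1)$. Also $|\lambda_{\ell,n}|\geq1$, as $\ell_0$ is large.
So $\lambda_{\ell,n}\in A_t(R)$ if and only if $(L,\nu)\in RY$, except for
points within distance $\cO(1)$ of the boundary of $RY$. There are $\cO(R)$
such lattice points, each of weight $2L=\cO(R)$. Comparing the sum with the
integral over the unit squares centred at the lattice points, we find that the
number of modes in $A_t(R)$ is, up to $\cO(R^2)$,
\[
\iint_{RY}2L\,dL\,d\nu=\frac1\pi\int_0^{w_t}\!\!\int_0^{R/|G_0(w)|}L^2\,dL\,dw
=\frac{R^3}{3\pi}\int_0^{w_t}\frac{dw}{|G_0(w)|^3}.
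\]
This proves the theorem, with the constant \eqref{eq:const}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} P.~Blue and A.~Soffer,
\emph{Semilinear wave equations on the Schwarzschild manifold I: Local decay
estimates}, \arXiv{gr-qc/0310091}.

\bibitem{DM} G.~Degano and D.~Masoero,
\emph{A primer of the complex WKB method, with application to the ODE/IM
correspondence}, \arXiv{2501.05957}.

\bibitem{Du} J.~L.~Dunham,
\emph{The Wentzel--Brillouin--Kramers method of solving the wave equation},
Phys. Rev. {\bf 41} (1932), 713--720.

\bibitem{FR} S.~Fujii\'e and T.~Ramond,
\emph{Matrice de scattering et r\'esonances associ\'ees \`a une orbite
h\'et\'erocline}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 69} (1998),
31--82.

\bibitem{Hi} E.~Hille,
\emph{Ordinary differential equations in the complex domain}, Wiley, 1976.

\bibitem{HZ} M.~Hitrik and M.~Zworski,
\emph{Overdamped QNM for Schwarzschild black holes}, \arXiv{2406.15924}.

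\bibitem{jez} M.~J\'ez\'equel,
\emph{Upper bound on the number of resonances for even asymptotically
hyperbolic manifolds with real-analytic ends}, Anal. PDE {\bf 17} (2024).

\bibitem{KT} T.~Kawai and Y.~Takei,
\emph{Algebraic analysis of singular perturbation theory}, Amer. Math. Soc.,
2005.

\bibitem{Ra} T.~Ramond,
\emph{Semiclassical study of quantum scattering on the line},
Comm. Math. Phys. {\bf 177} (1996), 221--254.

\bibitem{Re} N.~R\'eguer,
\emph{Eigenvalues of non self-adjoint Toeplitz operators near an elliptic
critical value with analytic regularity}, \arXiv{2603.15090}.

\bibitem{saz} A.~S\'a Barreto and M.~Zworski,
\emph{Distribution of resonances for spherical black holes},
Math. Res. Lett. {\bf 4} (1997), 103--121.

\bibitem{Sj} J.~Sj\"ostrand,
\emph{Singularit\'es analytiques microlocales}, Ast\'erisque {\bf 95} (1982).

\bibitem{St} T.~Stucker,
\emph{Semiclassical estimates near threshold energies and resonance counting
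on Schwarzschild black holes}, \arXiv{2607.15145}.

\end{thebibliography}

\end{document}
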